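\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Stability of the zero mass soliton for DNLS]{An elementary proof of orbital stability for the zero mass soliton of the derivative nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We give a short proof of the theorem of Kwon and Wu on the stability of the zero mass soliton of the derivative nonlinear Schr\"odinger equation. We obtain it in the stronger form due to Shen, Wu and Yang, which has no condition on the $L^6$ norm and no scaling parameter. Only the local Cauchy theory is quoted. The rest follows from pointwise identities for the Lax system, Gronwall's inequality and one winding number.
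\end{abstract}

\maketitle

\section{Introduction}
This note concerns the derivative nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{dnls}
\left\{\aligned
&i\partial_tu+\partial_x^2u=i\partial_x(|u|^2u),\qquad t\in\R,\ x\in\R,\\
&u(0)=u_0\in H^1(\R).
\endaligned\right.
\end{equation}

We take the following standard local theory from \cite{Ha,HO92,HO94,Ta}. There is a unique solution $u\in C(I;H^1)$ on a maximal interval $I$, and $I=\R$ if $\|u(t)\|_{H^1}$ stays bounded. For $t\in I$, the map $u_0\mapsto u(t)$ is defined and continuous near $u_0$ in $H^1$. If $u_0\in C_c^\infty$, then $u\in C(I;H^m)$ for every $m$. The mass and the energy
$$
M(u)=\int|u|^2\,dx,\qquad
E(u)=\int|u_x|^2+\frac32\Im\big(|u|^2u\bar u_x\big)+\frac12|u|^6\,dx
$$
are conserved. Global existence was proved by Wu \cite{Wu} for $M(u_0)<4\pi$ and by Bahouri and Perelman \cite{BP} for all data. We use neither result.

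The solitons of \eqref{dnls} with mass below $4\pi$ decay exponentially, and they are orbitally stable \cite{GW,CO}. At the endpoint of this family lies the \emph{zero mass}, or algebraic, soliton
$$
R(t,x)=e^{\frac34i\int_{-\infty}^{x+2t}W^2\,dy}e^{-it-ix}W(x+2t),\qquad W(x)=2^{\frac32}(1+4x^2)^{-\frac12}.
$$
Since $\int_{-\infty}^xW^2\,dy=2\pi+4\arctan 2x$, we have
\begin{equation}\label{Q}
R(t,x)=-ie^{it}Q(x+2t),\qquad Q(x):=2\sqrt2\,e^{-ix}\frac{1+2ix}{(1-2ix)^2},
\end{equation}
and $M(Q)=4\pi$. We write $g_\lambda(x)=\lambda^{\frac12}g(\lambda x)$ and $R_\lambda(t,x)=\lambda^{\frac12}R(\lambda^2t,\lambda x)$. Our aim is a simple proof of the main theorem of Kwon and Wu.

\begin{thm}[\cite{KW}]\label{thm1}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $\|u_0-R(0)\|_{H^1}\le\delta$ and $t\in I$, then either $\|u(t)\|_{L^6}^6\le\sqrt\delta$, or
$$
\|u(t)-e^{i\theta}R_\lambda(t,\cdot-y)\|_{H^1}\le\varepsilon
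$$
for some $\theta(t)\in[0,2\pi)$, $y(t)\in\R$ and $\lambda(t)\ge\lambda_0$, where $\lambda_0>0$ is a constant.
\end{thm}

We show that the second alternative always holds with $\lambda=1$. This is a recent theorem of Shen, Wu and Yang.

\begin{thm}[\cite{SWY}]\label{thm2}
For every $\varepsilon>0$ there is $\delta>0$ such that, if $\|u_0-R(0)\|_{H^1}\le\delta$, then $I=\R$ and for each $t$ there are $\theta(t)\in[0,2\pi)$ and $y(t)\in\R$ with
$$
\|u(t)-e^{i\theta}R(t,\cdot-y)\|_{H^1}\le\varepsilon.
$$
\end{thm}

The proof in \cite{KW} is variational; see also \cite{Hay,Kim}. It uses a profile decomposition, the uniqueness of $W$ and a sharp Gagliardo--Nirenberg inequality, and it estimates a rescaled copy of $u(t)$. To return to $u(t)$ in the $H^1$ norm one also needs an upper bound for $\lambda(t)$. Such a bound now follows from the large data theory of \cite{BP,HKV}, but mass, momentum and energy cannot supply it (see the remark at the end). The proof in \cite{SWY} uses integrability. It relies on the Fredholm determinant of the Lax operator, its asymptotics and the formula counting its zeros from \cite{BP,HKV}, and on the evolution and the energy of a B\"acklund transform of $u$.

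Our proof works directly with the linear system of Kaup and Newell \cite{KN},
\begin{equation}\label{lax}
\psi_x=U\psi,\qquad U=\begin{pmatrix}-ik^2&ku\\ k\bar u&ik^2\end{pmatrix}.
\end{equation}
We call $k$, with $0<\arg k<\frac\pi2$, an \emph{eigenvalue} of $u\in H^1(\R)$ if \eqref{lax} has a nonzero solution $\psi=(\psi_1,\psi_2)$ such that
\begin{equation}\label{bc}
\psi_2/\psi_1\to0\ \text{ as }x\to-\infty,\qquad \psi_1/\psi_2\to0\ \text{ as }x\to+\infty.
\end{equation}
Let $d(g,h)=\inf_{\theta,y}\|g-e^{i\theta}h(\cdot-y)\|_{L^2}$. The following rigidity property replaces the variational characterization of $W$.

\begin{prop}\label{rigid}
Let $k_n$ be an eigenvalue of $u_n\in H^1(\R)$, and put $\lambda_n=2|k_n|^2$. If $M(u_n)\to4\pi$ and $\arg k_n\to0$, then $d(u_n,Q_{\lambda_n})\to0$.
\end{prop}

To deduce the theorems, we show that smooth, compactly supported data near $Q$ have an eigenvalue of small argument, and that the flow preserves it. This plan is that of \cite{SWY}, which is the closest earlier work, and it belongs to the B\"acklund approach to stability of \cite{MP,YFL}. The function $B$ below is, up to normalization, the increment in the B\"acklund transformation of \cite{PSS}, and \eqref{key} is the local form of its mass identity \cite{HKV,SWY}. The solution \eqref{explicit} also appears in \cite{HKV}. Eigenvalues of perturbed algebraic solitons were studied in \cite{KPR}, and winding along a ray was used in \cite{BP}.

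There are two simplifications. First, we find the eigenvalue by cutting the line at the centre of $Q$. Each half carries mass about $2\pi$, so \eqref{key} bounds the associated Riccati equation there, and Gronwall's inequality replaces the theory of the determinant. Second, we work in $L^2$ until the last step. Then scaling makes bounds on $|k_n|$ unnecessary, and no transformed solution has to be constructed.

Section 2 contains the proof of Proposition \ref{rigid}, and Section 3 that of Theorems \ref{thm1} and \ref{thm2}.

\section{Proof of Proposition \ref{rigid}}
Let $u\in H^1(\R)$, $\alpha=\arg k\in(0,\frac\pi2)$ and $k^2=\xi+i\eta$. For a nonzero solution $\psi$ of \eqref{lax}, set
$$
D=k|\psi_1|^2-\bar k|\psi_2|^2,\qquad \varphi=\arg D\in(0,\pi),\qquad B=\frac{4\eta\,\psi_1\bar\psi_2}{\bar D}.
$$
These are well defined because $\Im D=|\psi|^2\Im k>0$. Note that $\varphi\to\alpha$ when $\psi_2/\psi_1\to0$, and $\varphi\to\pi-\alpha$ when $\psi_1/\psi_2\to0$. The imaginary parts of $kD$ and $\bar kD$ are
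\begin{equation}\label{sines}
\eta|\psi_1|^2=|kD|\sin(\varphi+\alpha),\qquad \eta|\psi_2|^2=|kD|\sin(\varphi-\alpha).
\end{equation}
Therefore
\begin{equation}\label{modB}
|B|^2=16|k|^2\sin(\varphi+\alpha)\sin(\varphi-\alpha)=8\big(\xi-|k|^2\cos2\varphi\big).
\end{equation}
In particular $|B|\le4|k|$ everywhere, and $|B|=4\Re k$ wherever $\varphi=\frac\pi2$.

\begin{lem}\label{identities}
With $A=i(\xi-|k|^2e^{2i\varphi})$, we have
\begin{align}
4\varphi'&=|u|^2-|u-B|^2,\label{key}\\
B'&=-2i\xi B+(4u-2B)A+\tfrac i2\bar uB^2.\label{odeB}
\end{align}
\end{lem}

\begin{proof}
Put $p=\psi_1\bar\psi_2$ and $N=\bar k|\psi_1|^2+k|\psi_2|^2$. By \eqref{lax},
\begin{equation}\label{moduli}
\begin{aligned}
(|\psi_1|^2)'&=2\eta|\psi_1|^2+ku\bar p+\bar k\bar up,\\
(|\psi_2|^2)'&=-2\eta|\psi_2|^2+\bar ku\bar p+k\bar up,
\end{aligned}
\end{equation}
and $p'=-2i\xi p+uN$. Hence $\bar D'=2\eta(N-i\bar up)$. Comparing the coefficients of $|\psi_1|^2$ and $|\psi_2|^2$ shows that $\eta N=i(\xi\bar D-|k|^2D)=A\bar D$. Thus
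$$
\frac{\bar D'}{\bar D}=2A-\frac i2\bar uB,\qquad \frac{4\eta p'}{\bar D}=-2i\xi B+4uA,
$$
and \eqref{odeB} follows by the quotient rule. By \eqref{modB}, $\Im A=\frac18|B|^2$. So the imaginary part of the first equation reads $-\varphi'=\frac14|B|^2-\frac12\Re(\bar uB)$, which is \eqref{key}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
If $\psi$ solves \eqref{lax} for $(u,k)$, then $\psi(\lambda\,\cdot)$ solves it for $(u_\lambda,\lambda^{\frac12}k)$. So we may assume $2|k_n|^2=1$. Let $\alpha_n=\arg k_n$, and form $\varphi_n,B_n$ from a solution satisfying \eqref{bc}. Then $\varphi_n$ goes from $\alpha_n$ to $\pi-\alpha_n$, and integrating \eqref{key} gives
\begin{equation}\label{defect}
\|u_n-B_n\|_{L^2}^2=M(u_n)-4\pi+8\alpha_n\to0.
\end{equation}
After a translation, $\varphi_n(0)=\frac\pi2$. Multiplying $u$ and $\psi_1$ by $e^{i\theta}$ preserves \eqref{lax} and $\varphi$, and multiplies $B$ by $e^{i\theta}$. So we may also assume $B_n(0)=4\Re k_n=2\sqrt2\cos\alpha_n$.

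Since $|B_n|\le2\sqrt2$ and $|A|\le1$, Lemma \ref{identities} gives, with absolute constants,
\begin{align*}
\varphi_n'&=\tfrac14|B_n|^2+O(|u_n-B_n|),\\
B_n'&=-ie^{2i\varphi_n}B_n+\tfrac i2|B_n|^2B_n+O(|u_n-B_n|).
\end{align*}
Without the error terms, this system has the solution $(\varphi,B)=(\frac\pi2+\arctan2x,\,Q)$, which equals $(\frac\pi2,2\sqrt2)$ at $x=0$. Indeed, with $z=1+2ix$ we have $z+\bar z=2$, $e^{2i\varphi}=-z/\bar z$, $|Q|^2=8/|z|^2=4\varphi'$ and
$$
\frac{Q'}Q=-i+\frac{2i}z+\frac{4i}{\bar z}=\frac{iz}{\bar z}+\frac{4i}{|z|^2}.
$$
The vector field is Lipschitz on $\{|B|\le2\sqrt2\}$, and the errors tend to zero in $L^1_{loc}$ by \eqref{defect}. By Gronwall's inequality, $B_n\to Q$ locally uniformly. Hence $u_n\to Q$ in $L^2_{loc}$, and so weakly in $L^2$. As $M(u_n)\to M(Q)$, the convergence is strong.
\end{proof}

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}
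We begin by finding an eigenvalue.

\begin{prop}\label{exist}
For $0<\beta\le\frac\pi{16}$ there is $\delta>0$ such that every $u\in C_c^\infty(\R)$ with $\|u-Q\|_{L^2}\le\delta$ has an eigenvalue $k$ with $\arg k\le\beta$.
\end{prop}

\begin{proof}
Let $\Sigma=\{re^{i\alpha}:r\ge0,\ 0\le\alpha\le\beta\}$, and consider its connected subset
$$
\Sigma_0=\{k\in\Sigma:\ \Im k=0\ \text{ or }\ 2\Re k>\|u\|_{L^\infty}\}.
$$
For $k\in\Sigma$, let $\psi$ be the solution of \eqref{lax} which equals $(e^{-ik^2x},0)$ to the left of the support of $u$. It depends continuously on $k$. Put $f=\psi_2/\psi_1$.

\smallskip\noindent
\emph{Step 1. For $x\le0$ we have $\psi_1\ne0$ and $|f|\le2$, and moreover $|f|<1$ if $k\in\Sigma_0$.}

For real $k$ this holds because $|\psi_1|^2-|\psi_2|^2=1$, by \eqref{moduli} with $\eta=0$. Let now $\alpha=\arg k>0$. Since $\int_{-\infty}^0|Q|^2=2\pi$, we have $\int_{-\infty}^0|u|^2\le\frac{5\pi}2$ for small $\delta$. As $\varphi(-\infty)=\alpha$, \eqref{key} gives
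$$
\varphi+\alpha\le2\alpha+\tfrac{5\pi}8\le\tfrac{3\pi}4\qquad\text{for }x\le0.
$$
So $\psi_1\ne0$ by \eqref{sines}. Where $\varphi<\frac\pi2$ we have $\Re D>0$, that is, $|f|<1$. Where $\varphi\ge\frac\pi2$, \eqref{sines} gives $|f|^2\le1/\sin\frac{3\pi}4=\sqrt2$. Finally, let $2\Re k>\|u\|_{L^\infty}$. At a point where $\varphi=\frac\pi2$ we would have $|B|=4\Re k>2|u|$, and so $\varphi'<0$ by \eqref{key}. Hence $\varphi$ never reaches $\frac\pi2$, and $|f|<1$.

\smallskip\noindent
\emph{Step 2. On the ray $\arg k=\beta$ we have, uniformly in $|k|$,}
\begin{equation}\label{ray}
\Big|f(0)-\frac{2\sqrt2\,ik}{1+2k^2}\Big|\le C_\beta\,\delta.
\end{equation}

Substitution shows that \eqref{lax}, with $Q$ in place of $u$, has the solution
\begin{equation}\label{explicit}
e^{-ik^2x}\Big(1+2k^2\frac z{\bar z},\ \frac{2\sqrt2\,ik\,e^{ix}}z\Big),\qquad z=1+2ix.
\end{equation}
Let $g$ be its second component divided by the first. Then $g(-\infty)=0$, so the argument of Step 1 gives $|g|\le2$ for $x\le0$. The function $f$ solves the Riccati equation $f'=2ik^2f+k\bar u-kuf^2$, and $g$ solves the same equation with $Q$. Thus $h=f-g$ satisfies
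$$
h'=2ik^2h-kQ(f+g)h+k(\bar u-\bar Q)-k(u-Q)f^2.
$$
Since $\eta=|k|^2\sin2\beta$, for $x\le0$ we obtain
$$
(|h|^2)'\le-4\eta|h|^2+2|k||h|\big(4|Q||h|+5|u-Q|\big)
\le\frac{\big(4|Q||h|+5|u-Q|\big)^2}{4\sin2\beta}.
$$
As $h(-\infty)=0$ and $Q\in L^2$, Gronwall's inequality yields $|h(0)|\le C_\beta\delta$. This is \eqref{ray}.

\smallskip\noindent
\emph{Step 3. Matching the two half-lines.}

Let $u^*(x)=\overline{u(-x)}$. Since $Q^*=Q$, Steps 1 and 2 apply to $u^*$ as well. Denote the corresponding functions by $\psi^*,f^*$, and set
$$
F(k)=1+f(0)f^*(0).
$$
By Step 1, $F$ is continuous on $\Sigma$ and $\Re F>0$ on $\Sigma_0$. Also $F(0)=1$. The vector $(\psi_2^*(-x),-\psi_1^*(-x))$ solves \eqref{lax} for $u$, and its first component vanishes for large $x$. If $F(k)=0$, then $k$ is not real, and this vector is parallel to $\psi$ at $x=0$, hence everywhere. So every zero of $F$ is an eigenvalue.

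Suppose that $F$ has no zero. As $\Sigma$ is convex, $F$ then has a continuous argument on $\Sigma$ with $\arg F(0)=0$, and $|\arg F|<\frac\pi2$ on $\Sigma_0$. On the ray $\arg k=\beta$, \eqref{ray} gives
$$
|F-G|\le4C_\beta\delta,\qquad\text{where}\quad G(k)=1-\frac{8k^2}{(1+2k^2)^2}=\Big(\frac{1-2k^2}{1+2k^2}\Big)^2.
$$
On this ray $|G|\ge\tan^2\beta$, with equality at $2|k|^2=1$. For small $\delta$ it follows that $|\arg F-\arg G|<\frac\pi2$ there, where $\arg G$ is the continuous branch with $\arg G(0)=0$. As $k$ runs along the ray from $0$ to $\infty$, the argument of $1+2k^2$ increases from $0$ to $2\beta$, and that of $1-2k^2$ decreases from $0$ to $2\beta-\pi$. So $\arg G\to-2\pi$, and $\arg F<-\pi$ far out on the ray. But those points belong to $\Sigma_0$, a contradiction.
\end{proof}

Next we recall why the flow preserves eigenvalues \cite{KN}.

\begin{lem}\label{persist}
Let $u$ solve \eqref{dnls} with $u_0\in C_c^\infty(\R)$. Then every eigenvalue $k$ of $u_0$ is an eigenvalue of $u(t)$ for all $t\in I$.
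\end{lem}

\begin{proof}
Write $U=-ik^2\sigma+kJ$ and set $V=(2k^2+|u|^2)U+ik\sigma J_x$, where
$$
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J=\begin{pmatrix}0&u\\ \bar u&0\end{pmatrix}.
$$
From $\sigma J=-J\sigma$ and $J^2=|u|^2$ we get $[U,V]=2k^3J_x-ik^2(|u|^2)_x\sigma$. Hence, by \eqref{dnls},
$$
U_t-V_x+[U,V]=k\big(J_t-i\sigma J_{xx}-(|u|^2J)_x\big)=0.
$$
Take a solution of \eqref{lax} and \eqref{bc} at time $0$, and extend it, for each $x$, by solving $\psi_t=V\psi$. Then $w=\psi_x-U\psi$ satisfies $w_t=Vw$ and vanishes at time $0$, so $w\equiv0$. Since $u\in C(I;H^2)$, we have $V\to-2ik^4\sigma$ as $|x|\to\infty$, uniformly on compact time intervals. So the matrix which carries $\psi(0,x)$ to $\psi(t,x)$ tends to $e^{-2ik^4t\sigma}$. This limit is diagonal and invertible, and therefore \eqref{bc} holds at time $t$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
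Let $u_n$ be solutions with $u_n(0)\to Q$ in $H^1$, and let $t_n$ be any time in the lifespan of $u_n$. We claim that there are $\theta_n,y_n$ such that
\begin{equation}\label{goal}
v_n:=e^{i\theta_n}u_n(t_n,\cdot+y_n)\to Q\quad\text{in }H^1.
\end{equation}
By density and continuous dependence, we may assume $u_n(0)\in C_c^\infty$, at the cost of changing $u_n(0)$ and $u_n(t_n)$ by at most $1/n$ in $H^1$.

By Proposition \ref{exist}, for large $n$ there are eigenvalues $k_n$ of $u_n(0)$ with $\arg k_n\to0$. By Lemma \ref{persist} and the conservation of mass, Proposition \ref{rigid} applies at both times, with the same $\lambda_n=2|k_n|^2$:
$$
d(u_n(0),Q_{\lambda_n})\to0,\qquad d(u_n(t_n),Q_{\lambda_n})\to0.
$$
The norm $\sup_y\|\cdot\|_{L^2(y,y+1)}$ is invariant under translation and phase rotation, and is dominated by the $L^2$ norm. Its value at $Q_\lambda$ is $(8\arctan\lambda)^{\frac12}$. So the first limit forces $\lambda_n\to1$, and the second then gives $\theta_n,y_n$ such that $e_n:=v_n-Q\to0$ in $L^2$.

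It remains to treat the derivative. We have $E(v_n)=E(u_n(0))\to E(Q)$. Young's inequality and the bound $\|e_n\|_{L^\infty}^2\le\|e_n\|_{L^2}\|e_n'\|_{L^2}$ give
$$
\|v_n'\|_{L^2}^2\le2E(v_n)+2\|v_n\|_{L^6}^6,\qquad \|e_n\|_{L^6}^6\le\|e_n\|_{L^2}^4\|e_n'\|_{L^2}^2.
$$
Hence $\|e_n'\|_{L^2}^2\le C+o(1)\|e_n'\|_{L^2}^2$, and $e_n$ is bounded in $H^1$. It follows that $v_n\to Q$ in $L^6$ and $v_n'\rightharpoonup Q'$ weakly in $L^2$. So the last two terms of $E(v_n)$ converge to those of $E(Q)$. Then $\|v_n'\|_{L^2}\to\|Q'\|_{L^2}$, which proves \eqref{goal}.

By \eqref{Q} and the phase invariance of \eqref{dnls}, the claim gives the estimate of Theorem \ref{thm2} for all $t\in I$. In particular $\|u(t)\|_{H^1}$ is bounded, so $I=\R$. Theorem \ref{thm1} follows with $\lambda(t)=\lambda_0=1$.
\end{proof}

\begin{rem}
Theorem \ref{thm1} cannot be deduced from the conservation of $M$, $E$ and the momentum $P(u)=\Im\int\bar uu_x-\frac12\int|u|^4$ alone. Fix a nonzero, real, even function in $C_c^\infty$. For $a>1$, let $\chi$ be a multiple of it with $\int(\chi')^2W^2=2\pi(a^4-1)$, and put
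$$
g=aW\exp\Big(i\chi-ia^2x+\tfrac34ia^2\int_{-\infty}^xW^2\,dy\Big).
$$
Then $g\to R(0)$ in $H^1$ as $a\to1$. From $\int(W')^2=2\pi$, $\int W^4=16\pi$ and $\int W^6=96\pi$ one finds $E(g)=P(g)=0$. So every $g_\mu$ has the same $M$, $E$ and $P$ as $g$. But $M(g)\ne4\pi$, so $g$ is at a positive $\dot H^1$ distance from the family $\{e^{i\theta}Q_\lambda(\cdot-y)\}$. For $g_\mu$ this distance is $\mu$ times as large, and both alternatives in Theorem \ref{thm1} fail for $g_\mu$ when $\mu$ is large.
\end{rem}

\end{document}
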